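# A lower bound of 0.835 for Lebesgue's universal covering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex set containing a congruent copy of each planar set of diameter one has area greater than 0.835. The best previous bound was 0.8344. Our test sets are the disc and the regular Reuleaux triangle, pentagon and heptagon. A mixed-area inequality eliminates all six translation parameters. The two remaining angles are handled by 32 table rows of closed-form values, which can be checked with a pocket calculator.

## 1. Introduction

Let $a_{\rm Leb}$ be the least area of a compact convex planar set containing a congruent copy of every set of diameter at most one. The best known upper bound is $0.8440935944$, due to Gibbs [5]. The known lower bounds are as follows.

| Author | Bound | Test sets besides the disc |
|---|---|---|
| Pál [8], 1920 | $\pi/8+\sqrt3/4=0.8257\ldots$ | triangle |
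| Elekes [2], 1994 | 0.8271 | regular $3^j$-gons |
| Brass and Sharifi [1], 2005 | 0.832 | triangle, pentagon |
| Xie [10], 2026 | 0.833 | triangle, pentagon |
| Zeng [11], 2026 | 0.834 | Reuleaux triangle and pentagon |
| Mishra [7], 2026 | 0.8344 | Reuleaux triangle and pentagon |

The last four proofs are computer-assisted. Zeng's certificate has about $6.7\cdot10^6$ records, and Mishra's has about $4.9\cdot10^8$ nodes. Mishra also gives a placement of the disc and the Reuleaux triangle and pentagon whose convex hull has area less than $0.83479$. Further computation with those three bodies therefore cannot reach $0.835$.

Let $D$ be the disc of diameter one, and let $R_n$ be the regular Reuleaux $n$-gon of width one.

**Theorem.** *Every compact convex set containing congruent copies of $D,R_3,R_5,R_7$ has area at least $0.83504$. In particular,*
$$a_{\rm Leb}>0.835 .$$

This improves the bounds of Zeng and Mishra and passes the ceiling of their test family. In the notation of [11], it shows that the third level of the Reuleaux hierarchy satisfies $\Lambda_3>0.835$. We do not address the convergence rate of that hierarchy. The proof uses no earlier lower bound and no computer certificate.

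**Method.** The hull $K$ of the disc and the Reuleaux triangle has three pairs of parallel edges. In the mixed area of a cover with $K$, another body of constant width can reduce its contribution along the circular arcs of $K$ only by crossing these edges. We weight the edges so that its translation cancels exactly.

The test bodies were proposed by Gibbs [4], who also observed numerically that good placements lie in a nearly regular hexagon. Mixed areas are classical [9], and Khandhawit [6] has recently applied them to Moser's worm problem.

## 2. Notation

Put $e(t)=(\cos t,\sin t)$, $Lf=f+f''$ and $f^\pm=\max(\pm f,0)$. Let $J$ be the rotation by $90^\circ$. A *sinusoid* is a function $z\cdot e(t)$ with $z\in\mathbb R^2$. Integrals and derivatives are always taken in radians.

For a convex body $U$ with support function $h_U$, the distribution $S_U=Lh_U$ is a nonnegative measure on the circle. The area of $U$ is $|U|=\frac12\int h_U\,dS_U$, and $\int h_K\,dS_U=\int h_U\,dS_K$ for any two convex bodies [9]. Hence
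$$|U|=\tfrac12\int h_U\,dS_K+\tfrac12\int(h_U-h_K)\,dS_U. \tag{1}$$
We also use the theorem of Fáry and Rédei [3]: for convex bodies $A,A'$, the area of $\operatorname{conv}(A\cup(A'+x))$ is a convex function of $x$.

When $R_n$ is centred at the origin with a vertex in direction $0$, its support function is $\frac12+g_n$, where
$$g_n(t)=r_n\cos t-\tfrac12\quad\Big(|t|\le\frac{\pi}{2n}\Big),\qquad g_n\Big(t+\frac\pi n\Big)=-g_n(t),\qquad r_n=\frac1{2\cos(\pi/2n)} .$$
The function $g_n$ is even and $C^1$. It satisfies $g_n(t+\pi)=-g_n(t)$ and $Lg_n=-\frac12\operatorname{sgn}g_n$.

Let $U$ be as in the Theorem. Centre its copy of $D$ at the origin and write $h_U=\frac12+u$. After a rotation we have $u\ge\max(0,a,b,c)$, where
$$a=g_3(t-90^\circ)+x\cdot e(t),\quad b=g_5(t-\beta)+z_5\cdot e(t),\quad c=g_7(t-\gamma)+z_7\cdot e(t).$$
Reflected copies need no separate treatment, since each $R_n$ has an axis of symmetry.

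The symmetries $t\mapsto t+120^\circ$ and $t\mapsto60^\circ-t$ preserve $g_3(t-90^\circ)$, and $\beta$ matters only modulo $72^\circ$. We may therefore assume
$$30^\circ\le\beta\le42^\circ,\qquad 6\omega\le\gamma\le18\omega,\qquad\text{where }\omega=\pi/42 .$$

The set where $g_3(t-90^\circ)\le0$ is
$$Z=[0^\circ,60^\circ]\cup[120^\circ,180^\circ]\cup[240^\circ,300^\circ].$$
For $k\in\mathbb Z/3$ put
$$t_k=120^\circ k,\qquad e_k=e(t_k),\qquad \ell=\frac1{2\sqrt3},\qquad \eta_k=x\cdot e_k,\qquad w_k=\ell e_k+Jx .$$
Finally, put
$$V_0=\frac\pi8+\frac{\sqrt3}4=0.8257117\ldots,\qquad \lambda=0.356>\ell+0.067 .$$

## 3. The disc and the triangle

Let $K\subset U$ be the convex hull of the copies of $D$ and $R_3$, so that $h_K=\frac12+a^+$.

**Lemma 1.** *Suppose $|x|\le0.067$. There are nonnegative measures $\nu_k^\pm$ and numbers $\epsilon_k\ge\eta_k^2/(8\lambda)$ such that*
$$S_K=\tfrac12\mathbf 1_Z\,dt+\sum_k(\nu_k^++\nu_k^-),\qquad \int e\,d\nu_k^\pm=\pm w_k, \tag{2}$$
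$$\int h_K\,d\nu_k^\pm=\tfrac12w_k\cdot e_k+2\epsilon_k\big(1+\mathbf 1_{\{\pm\eta_k>0\}}\big). \tag{3}$$
*Moreover, $|K|=V_0+4\sum_k\epsilon_k$.*

*Proof.* We have $La=\frac12$ on $Z$ and $La=-\frac12$ off $Z$. Since $|a|<\frac12$, the function $a$ is strictly concave on $[t_k-30^\circ,t_k]$ and strictly convex on $[t_k,t_k+30^\circ]$. Since $r_3-\frac12>0.077>|x|$, it is positive at $t_k-30^\circ$ and negative at $t_k+30^\circ$. So it has exactly one zero $\tau_k$ between these points. Its other zeros are the points $\tau_k+\pi$.

Let $I_k$ be the interval between $t_k$ and $\tau_k$. On its interior, $a$ has the sign of $a(t_k)=\eta_k$. Define
$$\epsilon_k=\tfrac14\int_{I_k}|a|\,dt,\qquad \nu_k^+=\tfrac12\mathbf 1_{I_k}dt+|a'(\tau_k)|\,\delta_{\tau_k},$$
and let $\nu_k^-$ be the shift of $\nu_k^+$ by $\pi$.

On $I_k$ the function $|a|$ is convex, so it lies above its tangent at $t_k$. We have $-a'(t_k)=w_k\cdot e_k\in(0,\lambda)$, and hence $4\epsilon_k\ge\eta_k^2/(2\lambda)$.

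The decomposition in (2) follows from
$$S_K=\big(\tfrac12+\mathbf 1_{\{a>0\}}La\big)dt+\sum_{a(\tau)=0}|a'(\tau)|\,\delta_\tau .$$

For either sign of $\eta_k$ and any smooth $\phi$, we have $\int_{t_k}^{\tau_k}\phi\,La=\frac12\int_{I_k}\phi$. Integrating by parts twice gives
$$\int\phi\,d\nu_k^+=-\phi(t_k)a'(t_k)+\phi'(t_k)\eta_k+\int_{I_k}|a|\,L\phi\,dt .$$
Taking $\phi=e$ gives the moment $w_k$ in (2). Taking $\phi=1$ shows that $\nu_k^\pm$ has mass $w_k\cdot e_k+4\epsilon_k$. Also $\int a^+d\nu_k^\pm=2\epsilon_k\mathbf 1_{\{\pm\eta_k>0\}}$. This proves (3).

Finally, $\int_Za^+=4\sum\epsilon_k$ and $\sum w_k\cdot e_k=3\ell$. Substituting (2) and (3) into $|K|=\frac12\int h_K\,dS_K$ gives the area formula. ∎

If $x=0$, then $|K|=V_0$. If $|x|=0.067$, then $\sum\eta_k^2=\frac32|x|^2$ gives
$$|K|\ge V_0+\frac{3(0.067)^2}{4\lambda}>0.8351 .$$
By the Fáry–Rédei theorem, $|K|>0.8351$ whenever $|x|\ge0.067$. **From now on we assume $|x|\le0.067$.**

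## 4. The contribution of the pentagon's arcs

The next lemma extracts a gain from the last term of (1), whatever the translation of the pentagon. Put
$$B(y)=y^2(0.0117-0.02y).$$

**Lemma 2.** *Let $W=[s,60^\circ]$ with $s\ge0$. Suppose that the angles $y_1=\beta-18^\circ-s$ and $y_2=42^\circ-\beta$, measured in radians, lie in $[0,0.3]$. Then*
$$\tfrac14\int_W(u-b)\,dt+\tfrac12\int(u-a^+)\,dS_U\ \ge\ B(y_1)+B(y_2).$$

*Proof.* The interval $W$ consists of $V=[\beta-18^\circ,\beta+18^\circ]$ and two *flanks*, of lengths $y_1$ and $y_2$. The function $\rho=\frac12+Lb$ equals $0$ on $V$ and $1$ on the flanks.

*Step 1: an envelope.* Let $t_*$ be the midpoint of $W$. Under the substitution $f(t)=\cos(t-t_*)\hat f(\tan(t-t_*))$, the condition $Lf\ge0$ becomes convexity of $\hat f$, and sinusoids become affine functions.

Let $m$ correspond to the convex envelope of $\max(a^+,b)$ on $W$. By (2), $La^+\ge0$ inside $W$. Hence:

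- $Lm\ge0$ and $a^+\le m\le u$ on $W$;
- $m\ge b$ at both ends of $W$;
- $m$ is a sinusoid on each component of $\{m<b\}$.

Put $f=b-m$ and $\Delta=u-b\ge0$, so that $S_U=\rho\,dt+L\Delta$. On a component $C=(t',t'')$ of $\{f>0\}$ we have $f\le u-a^+$, $f(t')=f(t'')=0$ and $Lf\ge-\frac12$. Integration by parts gives
$$\int_Cf\,dS_U=\int_C(\rho f+\Delta\,Lf)\,dt+f'(t')\Delta(t')-f'(t'')\Delta(t'')\ \ge\ \int_C\big(\rho f-\tfrac12\Delta\big)dt .$$
Where $f\le0$ we have $\Delta\ge m-b=f^-$. Summing over the components, and using $u\ge a^+$ elsewhere, we obtain
$$\int_W\Delta\,dt+2\int(u-a^+)\,dS_U\ \ge\ \int_W(f^-+2\rho f^+)\,dt\ \ge\ \int_Wpf\,dt \tag{4}$$
for every function $p$ with $-1\le p\le2\rho$.

*Step 2: a weight for one flank.* Choose the angular coordinate, reflecting it if necessary, so that $V=[-\pi/5,0]$ and the flank is $[0,y]$, with $0<y\le0.3$. Put $d=0.54y^2$ and
$$p=\alpha\mathbf 1_{[0,3y/8]}-\mathbf 1_{[3y/8,\,y]}-\alpha'\mathbf 1_{[-\pi/5,\,-\pi/5+d]} .$$
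From left to right, the midpoints of these three intervals are separated by $\psi=\pi/5+3y/16-d/2\in[\pi/5,\pi/2)$ and by $y/2$. So $\int p\,e\,dt=0$ if we take
$$\alpha=\frac{\sin(5y/16)\,\sin(\psi+y/2)}{\sin(3y/16)\,\sin\psi},\qquad \alpha'=\frac{\sin(5y/16)\,\sin(y/2)}{\sin(d/2)\,\sin\psi}.$$
These coefficients satisfy
$$\alpha\le\frac53\cdot\frac{\sin(\pi/5+0.15)}{\sin(\pi/5)}<2,\qquad \alpha'\le\frac{5/32}{0.269\cdot0.587}<1 .$$
Thus $-1\le p\le2\rho$.

Let $m_0$ be the sinusoid that agrees with $m$ at $0$ and $3y/8$. Since $Lm\ge0$, we have $m\le m_0$ between these points and $m\ge m_0$ on the rest of $W$. Hence $\int pm=\int p(m-m_0)\le0$, and so $\int pf\ge\int pb$. The last integral does not depend on $z_5$.

Put $\sigma=\frac12\tan18^\circ$. The integral of $|g_5|$ over an interval of length $v\le0.3$ starting at a zero is
$$A(v)=\sigma(1-\cos v)-\tfrac12(v-\sin v).$$
Taylor's formula gives
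$$\frac{\sigma v^2}2-\frac{v^3}{12}-\frac{\sigma v^4}{24}\le A(v)\le\frac{\sigma v^2}2-\frac{v^3}{12}.$$
Therefore
$$\int pf\ge A(y)-3A(3y/8)-A(d)\ge0.0469y^2-0.0702y^3-0.0305y^4\ge4B(y).$$

The weights for the two flanks have disjoint supports, apart from endpoints. Applying (4) to their sum proves the lemma. ∎

## 5. Eliminating the translations

A *window* is a finite union of intervals $E\subset Z$. Its *multipliers* are
$$\theta_k=\frac2{\sqrt3}\int_E\cos(t-t_k)\,dt. \tag{5}$$
Since $\sum e_k=0$ and $\sum(z\cdot e_k)e_k=\frac32z$ for every $z$, we have
$$\sum_k\theta_k=0,\qquad \sum_k\theta_kw_k=\tfrac12\int_Ee\,dt. \tag{6}$$
For a $C^1$ function $f$ put $\zeta_k(f)=f(t_k)e_k+f'(t_k)Je_k$ and
$$\Phi_E(f)=\tfrac14\int_Ef\,dt-\tfrac12\sum_k\theta_k\,\zeta_k(f)\cdot w_k .$$
Adding $z\cdot e$ to $f$ adds $z$ to each $\zeta_k(f)$. By (6), **$\Phi_E(f)$ is unchanged when a sinusoid is added to $f$.**

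Substituting $x=\frac23\sum\eta_ke_k$ gives $\Phi_E(f)=F-\sum_kq_k\eta_k$, where
$$F=\frac14\int_Ef\,dt-\frac\ell2\sum_j\theta_jf(t_j), \tag{7}$$
$$q_k=\frac13\sum_j\theta_j\big[f(t_j)\sin(t_j-t_k)+f'(t_j)\cos(t_j-t_k)\big]. \tag{8}$$

We use a window $P$ for the pentagon and a window $H$ for the heptagon. Superscripts $5$ and $7$ refer to the pairs $(P,\,g_5(\cdot-\beta))$ and $(H,\,g_7(\cdot-\gamma))$. Put
$$\mu_k^\pm=(\theta_k^5)^\pm+(\theta_k^7)^\pm .$$
Call $(P,H)$ *admissible* if the following hold:

- $P$ and $H$ have disjoint interiors;
- all $\mu_k^\pm$ are at most $1$;
- $P\cap[0^\circ,60^\circ]$ is an interval $W$ as in Lemma 2.

For such a pair put $\mathcal B(\beta)=B(y_1)+B(y_2)$, and define the nonnegative numbers
$$\kappa_k(v)=\begin{cases}3-\mu_k^+-2\mu_k^-,&v\ge0,\\ 3-2\mu_k^+-\mu_k^-,&v<0.\end{cases}$$
They are positive for all the pairs used below. Finally, put
$$\Psi(\beta,\gamma)=\Phi_P(g_5(\cdot-\beta))+\mathcal B(\beta)+\Phi_H(g_7(\cdot-\gamma))+\sum_k\frac{\kappa_k(\eta_k)\,\eta_k^2}{8\lambda}.$$

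**Proposition 3.** *If $(P,H)$ is admissible, then $|U|\ge V_0+\Psi(\beta,\gamma)$.*

*Proof.* Put $Y_k^\pm=\int h_U\,d\nu_k^\pm-\frac12w_k\cdot e_k$. By (1) and (2),
$$|U|=V_0+\tfrac14\int_Zu\,dt+\tfrac12\int(u-a^+)\,dS_U+\tfrac12\sum_k(Y_k^++Y_k^-). \tag{9}$$
By Lemma 2 and $u\ge\max(0,b,c)$, the two integral terms together are at least
$$\tfrac14\int_Pb\,dt+\tfrac14\int_Hc\,dt+\mathcal B(\beta).$$

For $f\in\{b,c\}$, the body with support function $\frac12+f$ has the boundary points $\zeta_k(f)\pm\frac12e_k$. These points lie in $U$. Every $X\in U$ satisfies $h_U\ge X\cdot e$, so (2) gives
$$Y_k^\pm\ge\pm\zeta_k(b)\cdot w_k,\qquad Y_k^\pm\ge\pm\zeta_k(c)\cdot w_k .$$
From $h_U\ge h_K$ and (3) we also get
$$Y_k^\pm\ge2\epsilon_k\big(1+\mathbf 1_{\{\pm\eta_k>0\}}\big).$$
Average these three bounds with the weights $(\theta_k^5)^\mp$, $(\theta_k^7)^\mp$ and $1-\mu_k^\mp$. Adding the results for the two signs gives
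$$\tfrac12(Y_k^++Y_k^-)\ge-\tfrac12\big(\theta_k^5\zeta_k(b)+\theta_k^7\zeta_k(c)\big)\cdot w_k+\kappa_k(\eta_k)\,\epsilon_k .$$
Substituting into (9), we obtain
$$|U|\ge V_0+\Phi_P(b)+\mathcal B(\beta)+\Phi_H(c)+\sum_k\kappa_k(\eta_k)\,\epsilon_k .$$
The translations $z_5$ and $z_7$ drop out, and $\epsilon_k\ge\eta_k^2/(8\lambda)$. ∎

It remains to remove $x$. Put $Q_k=q_k^5+q_k^7$. The expression $\kappa_k(\eta_k)\eta_k^2/(8\lambda)-Q_k\eta_k$ is nonnegative unless $\eta_k$ and $Q_k$ have the same sign, and in that case we complete the square. For every $x$ this gives
$$\Psi(\beta,\gamma)\ \ge\ T(\beta,\gamma):=F^5+\mathcal B+F^7-0.712\sum_k\frac{Q_k^2}{\kappa_k(Q_k)}. \tag{10}$$
The function $T$ involves no translation.

## 6. The windows and the values of $T$

In Table 1, endpoints are in units of $\omega=\pi/42$. In these units $Z=[0,14]\cup[28,42]\cup[56,70]$. A *cell* is an interval between consecutive multiples of $\omega$.

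**Table 1. Windows and multipliers.**

| Window | Intervals | $\theta_0$ | $\theta_1$ | $\theta_2$ |
|---|---|---|---|---|
| $P_1$ | [0,14], [40,42], [56,61] | .6861 | −.1828 | −.5033 |
| $P_2$ | [1,14], [56,63] | .7590 | −.3823 | −.3767 |
| $P_3$ | [2,14], [56,65] | .6861 | −.5033 | −.1828 |
| $H_1$ | [28,33], [65,70] | −.1383 | 0 | .1383 |
| $H_2$ | [28,36], [68,70] | −.4241 | .4784 | −.0543 |
| $H_3$ | [35,40] | −.4053 | .3254 | .0798 |
| $H_4$ | [37,39], [63,66] | −.1360 | −.1105 | .2464 |
| $H_5$ | [28,31], [63,70] | .0012 | −.3204 | .3192 |
| $H_6$ | [0,2], [35,42] | −.4053 | .3478 | .0575 |
| $H_7$ | [0,2], [37,42], [65,67] | −.2114 | .0403 | .1711 |
| $H_8$ | [0,2], [38,42], [65,68] | −.1013 | −.1100 | .2114 |
| $H_9$ | [0,2], [28,29], [40,42], [65,70] | .0959 | −.3132 | .2174 |

We use $P_1$, $P_2$, $P_3$ for $\beta$ in $[30^\circ,34^\circ]$, $[34^\circ,38^\circ]$, $[38^\circ,42^\circ]$ respectively. The heptagon window depends on $\gamma/\omega$:

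- With every $P_i$, we use $H_1$ on $[6,8]$ and $H_2$ on $[8,11]$.
- With $P_1$ and $P_2$, we use $H_3$ on $[11,14]$, $H_4$ on $[14,16]$ and $H_5$ on $[16,18]$.
- With $P_3$, we use $H_3$ on $[11,13]$, $H_6$ on $[13,14]$, $H_7$ on $[14,15]$, $H_8$ on $[15,16]$ and $H_9$ on $[16,18]$.

All these pairs are admissible. Disjointness and $\mu_k^\pm<0.9$ can be read from Table 1, and the flank lengths lie between $0$ and $16^\circ<0.3$.

Tables 2 and 3 evaluate (7), (8) and (10). The integrals come from the primitive $G_n$ of $g_n$, given by
$$G_n(t)=r_n\sin t-t/2\quad(|t|\le\pi/2n),\qquad G_n(t+\pi/n)=-G_n(t).$$
For the heptagon, only the following values are needed.

| $t$ | $0$ | $\omega$ | $2\omega$ | $3\omega$ |
|---|---|---|---|---|
| $g_7$ | .0128584 | .0114244 | .0071302 | 0 |
| $-g_7'$ | 0 | .0383260 | .0764376 | .1141217 |
| $G_7$ | 0 | .0009260 | .0016378 | .0019220 |

The quantities $F$, $\mathcal B$ and $T$ are listed in units of $10^{-6}$, and $q_k$ in units of $10^{-3}$. The values of $\theta_k$, $F$, $\mathcal B$ and $q_k$ are accurate to one unit in the last place. The values of $T$ are accurate to five units.

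**Table 2. The pentagon.**

| Window | $\beta$ | $F^5$ | $\mathcal B$ | $q_0^5$ | $q_1^5$ | $q_2^5$ |
|---|---|---|---|---|---|---|
| $P_1$ | 30° | 8110 | 659 | 15.55 | 9.43 | −24.98 |
| $P_1$ | 34° | 8347 | 650 | 10.02 | 15.77 | −25.79 |
| $P_2$ | 34° | 8318 | 492 | 3.08 | 23.26 | −26.34 |
| $P_2$ | 38° | 8396 | 518 | −3.33 | 26.41 | −23.08 |
| $P_3$ | 38° | 8393 | 357 | −10.02 | 25.79 | −15.77 |
| $P_3$ | 42° | 8206 | 458 | −15.55 | 24.98 | −9.43 |

In Table 3, $T_i$ is the smaller of the two values of $T$ obtained from the two rows of $P_i$ in Table 2. A dash marks a combination that is not used. The column $N$ counts the cells of the window on which $g_7(\cdot-\gamma)$ is positive, out of all its cells.

**Table 3. The heptagon.**

| Window | $\gamma/\omega$ | $N$ | $F^7$ | $q_0^7$ | $q_1^7$ | $q_2^7$ | $T_1$ | $T_2$ | $T_3$ |
|---|---|---|---|---|---|---|---|---|---|
| $H_1$ | 6 | 9/10 | 1132 | 1.48 | 1.53 | −3.01 | 9515 | 9476 | **9406** |
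| $H_1$ | 7 | 10/10 | 1324 | 2.19 | 0.00 | −2.19 | 9721 | 9704 | 9641 |
| $H_1$ | 8 | 9/10 | 1132 | 3.01 | −1.53 | −1.48 | 9538 | 9542 | 9490 |
| $H_2$ | 8 | 8/10 | 1385 | 3.93 | 5.71 | −9.64 | 9544 | 9470 | 9432 |
| $H_2$ | 9 | 8/10 | 2053 | 12.03 | −1.79 | −10.24 | 10071 | 10188 | 10356 |
| $H_2$ | 10 | 7/10 | 2199 | 9.83 | −3.95 | −5.88 | 10367 | 10484 | 10574 |
| $H_2$ | 11 | 6/10 | 1737 | 7.93 | −6.39 | −1.54 | 10029 | 10153 | 10172 |
| $H_3$ | 11 | 3/5 | 1436 | 4.66 | −6.93 | 2.26 | 9851 | 9948 | 9877 |
| $H_3$ | 12 | 4/5 | 1810 | 2.62 | −7.97 | 5.35 | 10304 | 10388 | 10248 |
| $H_3$ | 13 | 5/5 | 1690 | 0.77 | −9.23 | 8.46 | 10249 | 10326 | 10120 |
| $H_3$ | 14 | 5/5 | 1120 | −5.21 | −2.59 | 7.80 | 9733 | 9667 | – |
| $H_4$ | 14 | 4/5 | 1352 | −4.18 | 3.91 | 0.27 | 9806 | 9672 | – |
| $H_4$ | 15 | 5/5 | 1479 | −3.86 | 4.76 | −0.90 | 9902 | 9762 | – |
| $H_4$ | 16 | 5/5 | 1209 | −0.23 | 4.09 | −3.86 | 9546 | 9446 | – |
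| $H_5$ | 16 | 7/10 | 1636 | 3.56 | 3.40 | −6.96 | 9842 | 9716 | – |
| $H_5$ | 17 | 8/10 | 1812 | 7.08 | 1.98 | −9.05 | 9932 | 9855 | – |
| $H_5$ | 18 | 9/10 | 1534 | 6.83 | −3.44 | −3.40 | 9826 | 9819 | – |
| $H_6$ | 13 | 7/9 | 1867 | 1.26 | −9.86 | 8.60 | – | – | 10312 |
| $H_6$ | 14 | 8/9 | 1465 | −4.97 | −3.08 | 8.04 | – | – | 9675 |
| $H_7$ | 14 | 6/9 | 1295 | −4.15 | 1.47 | 2.69 | – | – | 9495 |
| $H_7$ | 15 | 8/9 | 1355 | −5.99 | 4.03 | 1.96 | – | – | 9462 |
| $H_8$ | 15 | 7/9 | 1313 | −2.87 | 3.99 | −1.11 | – | – | 9448 |
| $H_8$ | 16 | 7/9 | 1314 | 0.14 | 3.34 | −3.48 | – | – | 9495 |
| $H_9$ | 16 | 6/10 | 1313 | 4.50 | 1.30 | −5.79 | – | – | 9487 |
| $H_9$ | 17 | 6/10 | 1352 | 6.33 | −0.16 | −6.16 | – | – | 9579 |
| $H_9$ | 18 | 7/10 | 1095 | 5.67 | −4.41 | −1.26 | – | – | 9455 |

Thus
$$T>0.0094\quad\text{at every tabulated pair of angles.} \tag{11}$$

**The smallest entry in detail.** For $P_3$ and $\beta=42^\circ$, put $f=g_5(\cdot-\beta)$. Then
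$$\int_{P_3}f=2G_5(18^\circ)+G_5(18^\circ/7)+G_5(108^\circ/7)=0.0171314,$$
and the values $f(t_k)$ are $(-0.0228511,\ 0.0228511,\ 0)$. So $F^5=0.008206$ and $\mathcal B=B(3\pi/35)=0.000458$.

For $H_1$ and $\gamma=6\omega$, put $f=g_7(\cdot-\gamma)$. Then
$$\int_{H_1}f=G_7(\omega)+2G_7(2\omega)+G_7(3\omega)=0.0061236,$$
and the values $f(t_k)$ are $(-0.0128584,\ 0.0071302,\ 0.0071302)$. So $F^7=0.001132$.

Finally, $Q=(-14.07,\,26.51,\,-12.44)\cdot10^{-3}$, and the values $\kappa_k(Q_k)$ are $1.4896$, $1.9935$, $2.5407$. In units of $10^{-6}$,
$$T\approx8205.7+457.9+1132.0-0.712\,(132.9+352.6+60.9)\approx9406.6 .$$

## 7. Interpolation and proof of the Theorem

Fix $x$ and a window $E$. Put $g=g_n(\cdot-\phi)$, and consider the continuous function $\phi\mapsto\Phi_E(g)$.

If $\pm g(t_k)>0$, then $v_k=\zeta_k(g)\pm\frac12e_k$ is the vertex of the rotated, centred $R_n$ with outer normal $\pm e_k$. It has length $r_n$, and it makes an angle of at most $\pi/2n$ with $\pm e_k$. As long as no $g(t_k)$ vanishes, these vertices simply rotate with $\phi$. Therefore
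$$\frac{d^2}{d\phi^2}\Phi_E(g)=\frac14\int_Eg''\,dt+\frac12\sum_k\theta_k\,v_k\cdot w_k. \tag{12}$$
Here $g''\le-\frac12$ where $g>0$, and $g''\le r_n$ elsewhere. Since $|x|\le0.067$, we have $|w_k|<\lambda$, and the angle between $w_k$ and $e_k$ is less than $14^\circ$.

**The pentagon.** For $30^\circ<\beta<42^\circ$, the value $g(t_0)$ is negative, while $g(t_1)$ and $g(t_2)$ are positive. For each $P_i$, the multiplier $\theta_0$ is positive, while $\theta_1$ and $\theta_2$ are negative. So every term of the sum in (12) is negative.

Throughout the range of $\beta$ assigned to $P_i$, the function $g$ is positive on at least $64^\circ$ of $P_i$ and negative on at most $24^\circ$. Hence
$$\tfrac14\int_{P_i}g''\le\tfrac14\big(-\tfrac12\cdot1.117+0.526\cdot0.419\big)<-0.08 .$$
Also $\mathcal B''\le0.0468$. It follows that $\Psi$ is concave in $\beta$ on each of the three ranges.

**The heptagon.** Let $\gamma$ run between two consecutive multiples of $\omega$, and let $H$ be the window assigned to that interval. In the interior of the interval no $g(t_k)$ vanishes, and the measure of $H\cap\{g>0\}$ is affine in $\gamma$. By the column $N$, this measure is at least $\frac35$ of the measure of $H$ at both ends, and hence throughout. As $r_7<0.513$, we get $\int_Hg''\le0$.

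Table 1 gives $\sum_k|\theta_k^7|<1$. So (12) yields
$$\partial_\gamma^2\Psi\le\tfrac12\cdot0.513\cdot0.356<0.092 .$$
On the interval, $\Psi$ therefore falls below the smaller of its two endpoint values by at most $0.092\,\omega^2/8<0.000065$.

**Conclusion.** The angles $(\beta,\gamma)$ of our placement lie in a rectangle whose sides are one of the three ranges of $\beta$ and an interval between consecutive multiples of $\omega$. Take the pair of windows assigned to this rectangle. By (10) and (11), $\Psi>0.0094$ at its four corners. By the two interpolation estimates, $\Psi>0.0094-0.000065$ on the whole rectangle. Proposition 3 now gives
$$|U|\ \ge\ 0.825711+0.0094-0.000065\ >\ 0.83504 .$$
The case $|x|>0.067$ was settled in Section 3.

The four test bodies have diameter one, so every convex universal cover contains congruent copies of them. Hence $a_{\rm Leb}\ge0.83504>0.835$. ∎
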